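\documentclass[a4paper]{amsart}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{dfn}{Definition}
\newtheorem*{que}{Question}
\newtheorem*{nota}{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\tr}{tr}

\title{Positive curvature, traces and the elliptic genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Weisskopf's vanishing theorem for the elliptic genus of positively curved Spin manifolds with torus symmetry. An averaging identity for traces takes the place of the error-correcting codes and the inductive selection of involutions in earlier arguments. It also lowers the required rank of the torus by one.
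\end{abstract}

\maketitle

\section{Introduction}

What do characteristic numbers know about curvature? The classical answer is due to Lichnerowicz \cite{Lic63}: a closed Spin manifold of positive scalar curvature has vanishing $\hat{A}$--genus. This number is the first coefficient of a series
$$ \phi_0(M^n) = q^{-n/8} \, (a_0 + a_1 q + a_2 q^2 + \ldots ),
$$
the elliptic genus, and one may hope that stronger curvature conditions force further coefficients to vanish. Dessai \cite[Question 20]{Des07} made this precise.

\begin{que}
Does positive sectional curvature on a closed Spin manifold $M$ imply that the series $\phi_0(M)$ reduces to its constant term?
\end{que}

In large dimensions, Dessai obtained a number of vanishing coefficients that is linear in the symmetry rank. Weisskopf \cite{Wei17} then showed that this number is exponential in the symmetry rank, up to about $n/16$, unless $M$ is rationally $4$--periodic. The purpose of this note is to give a simpler proof of his main theorem. As usual, positive curvature means positive sectional curvature.

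\begin{thm}[{\cite[Theorem 1.1]{Wei17}}] \label{thmA}
Let a torus $T^s$ act effectively by isometries on a closed, positively curved Spin manifold $M^n$. If $M$ is not rationally $4$--periodic, then the first $\min \{ \lfloor \frac{n}{16} \rfloor +1, 2^{s-3} \}$ coefficients of $\phi_0(M)$ are zero.
\end{thm}

Here $s \geq 1$, and the conclusion means that $a_r = 0$ whenever $r \leq \frac{n}{16}$ and $r < 2^{s-3}$. A parity observation at the end of the proof doubles the second bound.

\begin{thm} \label{thmB}
Theorem \ref{thmA} remains true with $2^{s-2}$ in place of $2^{s-3}$.
\end{thm}

In terms of the symmetry rank, that is, the rank of the isometry group, this reads as follows.

\begin{cor} \label{corB}
Let $M^n$ be a closed, positively curved Spin manifold of symmetry rank greater than $\log_2(n)-2$. If $M$ is not rationally $4$--periodic, then the first $\lfloor \frac{n}{16} \rfloor +1$ coefficients of $\phi_0(M)$ are zero.
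\end{cor}

Weisskopf's proof uses residual codes to select a sequence of involutions, each of maximal codimension on the fixed point component of the previous ones. The codimensions then drop by at least one half at every step. By following the kernel of the action down this chain he finds a transverse intersection, and he carries the resulting periodicity back up one step at a time. The shortest related argument known to us is due to Amann and Kennard \cite[Proposition 2.1]{AK14}, who treat a group $\Z_2^j$ with $j \geq \lfloor \log_2 n \rfloor -1$ at a given torus fixed point. It avoids the language of codes, but it rests on the same extremal chain, the same halving estimate and the same stepwise lifting.

Our proof needs none of these. The starting point is that the number $n-2k$ in Wilking's Connectedness Lemma is a trace, namely that of an involution with a fixed point component of codimension $k$. The trace of an involution on the fixed space of a subgroup is an average of traces on the whole space. A lower bound on traces therefore makes the fixed point components of \emph{all} subgroups highly connected in $M$ (Lemma \ref{trace lemma}), and no chain has to be chosen. The transverse intersection then comes from any two characters of the isotropy representation whose product does not occur in it. Such a pair exists unless every character occurs, and this is the source of the power of two in Theorem \ref{thmA}.

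We quote four theorems, due to Frankel, Wilking, Kennard and Hirzebruch--Slodowy. All four also enter Weisskopf's proof, and the plan of playing them against each other is his. So is the first step of Lemma \ref{common point}. The duality argument in Lemma \ref{lifting} is of the kind used in \cite[Section 4]{Ken13} and \cite[Proposition 2.3]{AK14}. Transverse intersections have been obtained from isotropy representations with few weights by Kennard, Wiemeler and Wilking \cite{KWW21} for tori, and by Kennard, Khalili Samani and Searle \cite{KKS26} for $\Z_2$--tori. The averaging identity is standard character theory, but we are not aware of an earlier statement of Lemma \ref{trace lemma}.

Section 2 states the quoted theorems and proves a lemma on periodicity. Section 3 contains the trace arguments, and the results above are proved in section 4.

\section{Geometric and topological background}

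Manifolds and submanifolds are closed and connected, and cohomology has rational coefficients.

\subsection{Totally geodesic submanifolds}
Let a finite group $H$ act isometrically on $M$. The component of $M^H$ through a fixed point $p$ is a totally geodesic submanifold with tangent space $(T_pM)^H$. If the action is effective, then the representation of $H$ on $T_pM$ is faithful. In positive curvature, such submanifolds obey the following two theorems.

\begin{thm}[Intersection Theorem {\cite[Theorem 1]{Fra61}}] \label{Frankel}
In a positively curved manifold $M^n$, two totally geodesic submanifolds have a common point if their dimensions add up to at least $n$.
\end{thm}

\begin{thm}[Connectedness Lemma {\cite[Theorem 2.1]{Wil03}}] \label{Wilking}
If $N$ is a totally geodesic submanifold of codimension $k$ in a positively curved manifold $M^n$, then $N \hookrightarrow M$ is $(n-2k+1)$--connected.
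\end{thm}

An inclusion $N \hookrightarrow M$ is $l$--connected if $\pi_i(M,N)=0$ for $i \leq l$. This property is preserved under composition, and it implies that the restriction $H^i(M) \rightarrow H^i(N)$ is bijective for $i<l$.

\begin{dfn}
An orientable manifold $M^n$ is \emph{rationally $4$--periodic} if, for some $x \in H^4(M)$, multiplication by $x$ from $H^i(M)$ to $H^{i+4}(M)$ is surjective for $0 \leq i < n-4$ and injective for $0 < i \leq n-4$.
\end{dfn}

\begin{thm}[Periodicity Theorem {\cite[Theorem 4.2]{Ken13}}] \label{Kennard}
Let $P$ be simply-connected and positively curved. If two totally geodesic submanifolds of $P$ of positive codimensions $k_1$ and $k_2$ intersect transversely, and if $2k_1+2k_2 \leq \dim P$, then $P$ is rationally $4$--periodic.
\end{thm}

By Poincar\'e duality, periodicity only has to be checked up to the middle dimension.

\begin{lem} \label{lifting}
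Let $M^{2m}$ be orientable and let $P \subseteq M$ be a rationally $4$--periodic submanifold with $\dim P \geq m+3$. If $P \hookrightarrow M$ is $(m+1)$--connected, then $M$ is rationally $4$--periodic.
\end{lem}

\begin{proof}
We may assume that $P \neq M$, so that $m \geq 4$. Restriction to $P$ is bijective in degrees at most $m$. Hence the class inducing periodicity on $P$ extends to a class $x \in H^4(M)$. Let $\mu_i : H^i(M) \rightarrow H^{i+4}(M)$ be multiplication by $x$. Restricting to $P$ shows that $\mu_i$ is injective for $0<i<m$ and surjective for $0 \leq i \leq m-4$.

Under Poincar\'e duality, $\mu_{2m-4-i}$ is the transpose of $\mu_i$. The surjectivity just proved thus makes $\mu_i$ injective for $m \leq i \leq 2m-4$ as well. So $\mu_i$ is injective for all $0<i \leq 2m-4$, and by transposing again it is surjective for all $0 \leq i < 2m-4$.
\end{proof}

\subsection{Elliptic genus}
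For an oriented manifold $M^n$, the coefficients $a_r$ of $\phi_0(M)$ are the characteristic numbers defined by
$$ \sum_{r \geq 0} a_r q^r = \hat{A} \Bigl( M, \bigotimes_{j \geq 1} \Lambda_{-q^{2j-1}} T_\C M \otimes \bigotimes_{j \geq 1} S_{q^{2j}} T_\C M \Bigr).
$$
Here $\Lambda_t$ and $S_t$ are the total exterior and symmetric powers, see \cite{HBJ92}. All $a_r$ vanish unless $n$ is divisible by four.

\subsection{Rigidity property}
Bott and Taubes \cite{BT89} proved that the elliptic genus is rigid under circle actions on Spin manifolds. We only use the following consequence, due to Hirzebruch and Slodowy.

\begin{thm}[{\cite[Corollary, p.~317]{HS90}}] \label{HS}
Let $S^1$ act on a Spin manifold $M^{4k}$ and let $\sigma \in S^1$ be the involution. If $a_r \neq 0$, then $M^\sigma$ has a component of codimension at most $4r$.
\end{thm}

The original statement distinguishes even and odd actions. For odd actions it says that the whole elliptic genus vanishes, so the form above holds in both cases.

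\section{Elementary character theory}

In this section $E$ denotes a group isomorphic to $\Z_2^s$ with $s \geq 1$, written multiplicatively.

\subsection{Linear representations}
A finite-dimensional real representation $V$ of $E$ is the direct sum of its weight spaces $V_\chi$, where $\chi$ runs over the $2^s$ characters $E \rightarrow \{ \pm 1 \}$. The trivial character is denoted by $1$, so that $V_1 = V^E$. We say that $\chi$ \emph{occurs} if $V_\chi \neq 0$.

Since $\sigma \in E$ has only the eigenvalues $\pm 1$, every invariant subspace $W \subseteq V$ satisfies
\begin{equation} \label{trace}
\tr (\sigma \vert W) = \dim W - 2 \cod_W W^\sigma .
\end{equation}
For a subgroup $H \subseteq E$, the operator $\frac{1}{|H|} \sum_{h \in H} h$ is a projection onto $V^H$ that commutes with $\sigma$. Composing it with $\sigma$ and taking traces gives the averaging identity
\begin{equation} \label{average}
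\tr (\sigma \vert V^H) = \frac{1}{|H|} \sum_{h \in H} \tr (\sigma h \vert V).
\end{equation}
In particular, $\dim V^H$ is the average of the traces of the elements of $H$.

\subsection{Group actions on manifolds}
Now let $E$ act isometrically on a positively curved manifold $M^n$.

\begin{nota}
Given a point $p \in M^E$, we put $V = T_pM$. For a subgroup $H \subseteq E$, we denote by $F(H)$ the component of $M^H$ through $p$. Its tangent space at $p$ is $V^H$.
\end{nota}

The key lemma extends the Connectedness Lemma from one involution to a whole group.

\begin{lem} \label{trace lemma}
Let $p \in M^E$ and let $c \geq 2$ be an integer such that $\tr(\sigma \vert V) \geq c$ for all $\sigma \in E$. Then $F(H) \hookrightarrow M$ is $(c+1)$--connected for every subgroup $H \subseteq E$.
\end{lem}

\begin{proof}
By adding generators one at a time, it suffices to show that the inclusion $F(\langle H, \sigma \rangle) \hookrightarrow F(H)$ is $(c+1)$--connected for all $H$ and $\sigma$. Let $k$ be its codimension. By (\ref{trace}) and (\ref{average}),
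$$ \dim F(H) - 2k = \tr(\sigma \vert V^H) \geq c.
$$
The claim follows from Theorem \ref{Wilking}, applied in the positively curved manifold $F(H)$.
\end{proof}

The next lemma provides a point at which all traces are large.

\begin{lem} \label{common point}
Suppose that for each $\sigma \in E$ we are given a component $L_\sigma$ of $M^\sigma$ of codimension at most $\frac{n}{4}$. Then the $L_\sigma$ have a common point.
\end{lem}

\begin{proof}
For $p \in M$, put $H_p = \{ \sigma \in E \mid p \in L_\sigma \}$. If $\sigma, \tau \in H_p$, then $\sigma\tau$ fixes $p$ and the subspace $T_pL_\sigma \cap T_pL_\tau$, which has dimension at least $\frac{n}{2}$. By Theorem \ref{Frankel}, the component of $M^{\sigma\tau}$ through $p$ meets $L_{\sigma\tau}$, and so equals it. As $L_1 = M$, we see that $H_p$ is a subgroup.

Choose $p$ with $|H_p|$ maximal, and let $N$ be the component of $M^{H_p}$ through $p$. It lies in $L_h$ for all $h \in H_p$. By (\ref{trace}), each $h \in H_p$ has trace at least $\frac{n}{2}$ on $T_pM$, so $\dim N \geq \frac{n}{2}$ by (\ref{average}) for the group $H_p$. For any $\sigma \in E$, Theorem \ref{Frankel} now gives a point $p' \in N \cap L_\sigma$. Then $H_{p'}$ contains both $H_p$ and $\sigma$, and maximality yields $\sigma \in H_p$.
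\end{proof}

\section{Proofs of the results}

\subsection{Proof of Theorem \ref{thmA}}
We first prove the geometric part of the theorem, which involves neither the torus nor the Spin structure.

\begin{prop} \label{dichotomy}
Let $E \cong \Z_2^s$ act effectively by isometries on a simply-connected, positively curved manifold $M^{2m}$, where $m \geq 2$. Let $p \in M^E$ and assume that $\tr(\sigma \vert V) \geq m$ for all $\sigma \in E$. Then $M$ is rationally $4$--periodic or every character of $E$ occurs in $V$.
\end{prop}

\begin{proof}
The identity has trace $2m$, so (\ref{average}) gives $\dim V_1 > m$. In particular, the trivial character occurs. The characters that occur generate the character group, because $V$ is faithful. If they are closed under products, then every character occurs and we are done.

Otherwise, there are characters $\alpha$ and $\beta$ that occur while $\alpha\beta$ does not. They are distinct and non-trivial, since $1$ occurs. Put
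$$ A = F(\ker \alpha), \qquad B = F(\ker \beta), \qquad P = F(\ker \alpha \cap \ker \beta).
$$
The characters that are trivial on $\ker \alpha \cap \ker \beta$ are $1$, $\alpha$, $\beta$ and $\alpha\beta$. Therefore
$$ T_pA = V_1 \oplus V_\alpha, \qquad T_pB = V_1 \oplus V_\beta, \qquad T_pP = V_1 \oplus V_\alpha \oplus V_\beta .
$$
So $A$ and $B$ are totally geodesic submanifolds of $P$ that are transverse at $p$.

They are also transverse at any other point $p' \in A \cap B$. Indeed, $\ker \alpha$ and $\ker \beta$ generate $E$, so $p' \in M^E$, and the component of $M^E$ through $p'$ has tangent space $T_{p'}A \cap T_{p'}B$. Its dimension is at least
$$ \dim A + \dim B - \dim P = \dim V_1 > m.
$$
By Theorem \ref{Frankel} this component is $F(E)$. Its dimension is thus exactly $\dim V_1$, which means transversality.

The codimensions $k_1 = \dim V_\beta$ and $k_2 = \dim V_\alpha$ of $A$ and $B$ in $P$ are positive and satisfy $k_1+k_2 \leq 2m - \dim V_1 < \dim V_1$. Since $\dim P = \dim V_1 + k_1 + k_2$, we obtain
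$$ 2k_1+2k_2 \leq \dim P \qquad \textrm{and} \qquad \dim P \geq m+3.
$$
By Lemma \ref{trace lemma}, the inclusion $P \hookrightarrow M$ is $(m+1)$--connected, so $P$ is simply-connected. Hence $P$ is rationally $4$--periodic by Theorem \ref{Kennard}, and so is $M$ by Lemma \ref{lifting}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Assume that $M$ is not rationally $4$--periodic and that $a_r \neq 0$ for some $r \leq \frac{n}{16}$. We have to show that $r \geq 2^{s-3}$. Since $a_r \neq 0$, the dimension $n$ is divisible by four. Being orientable, even-dimensional and positively curved, $M$ is simply-connected by Synge's theorem.

Let $E \cong \Z_2^s$ consist of the elements of $T^s$ of order at most two. Each $\sigma \in E$ lies in a circle subgroup, so by Theorem \ref{HS} there is a component $L_\sigma$ of $M^\sigma$ of codimension at most $4r \leq \frac{n}{4}$. By Lemma \ref{common point}, these components share a point $p$, and by (\ref{trace}) all traces on $V = T_pM$ are at least $\frac{n}{2}$. Proposition \ref{dichotomy} shows that every character occurs in $V$.

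Fix any $\sigma \neq 1$ in $E$. Exactly $2^{s-1}$ characters take the value $-1$ on $\sigma$, and so
\begin{equation} \label{count}
4r \; \geq \; \cod_M L_\sigma \; = \sum_{\chi(\sigma) = -1} \dim V_\chi \; \geq \; 2^{s-1}.
\end{equation}
This is the desired inequality.
\end{proof}

\subsection{Proofs of Theorem \ref{thmB} and Corollary \ref{corB}}
The improvement comes from the fact that each summand in (\ref{count}) is even.

\begin{proof}[Proof of Theorem \ref{thmB}]
We keep the setting of the last proof and let $\chi(\sigma) = -1$. By Lemma \ref{trace lemma}, the manifold $F(\ker \chi)$ is simply-connected, hence orientable. The torus $T^s$ is connected and commutes with $\ker \chi$, so it preserves $F(\ker \chi)$ and its orientation. On the tangent space $V_1 \oplus V_\chi$ of this manifold at $p$, the element $\sigma$ has determinant $(-1)^{\dim V_\chi}$. Thus $\dim V_\chi$ is even, and therefore at least two. Now (\ref{count}) gives $4r \geq 2^s$.
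\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
We may assume that $n \geq 4$. The symmetry rank $s$ then satisfies $s \geq 1$ and $\frac{n}{16} < 2^{s-2}$, so Theorem \ref{thmB} applies to every $r \leq \frac{n}{16}$.
\end{proof}

\end{document}
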